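\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ut}{\underline\theta}

\title{A short proof of acceleration for cane toads fronts\\ with a mortality trade-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the nonlocal cane toads equation with a mortality rate that grows sub-linearly in the motility. Bouin, Chan, Henderson and Kim showed that its fronts accelerate and found their position up to multiplicative constants. We give a short proof of their theorem, under weaker assumptions. The upper bound comes from an exponential super-solution in a strip, and the lower bound from iterating the classical Harnack inequality along three segments. No heat kernel bounds, Riemannian geometry or moving sub-solutions are needed.
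\end{abstract}
\noindent{\bf AMS Class. No:} 35K57, 35B40, 35Q92

\section{Introduction}

\subsection{Model and background}

The cane toads equation \cite{BCMV} describes an invading population in which the ability to disperse is inherited and subject to mutation. If this ability is unbounded and has no cost, the front travels a distance of order $t^{3/2}$ in time $t$; see \cite{BMR,BHR}, and \cite{CHMT} for the effect of nonlocal competition on the constant. Bouin, Chan, Henderson and Kim \cite{BCHK} asked how much of this acceleration remains when motility carries a cost.

In their model, the density $n$ of individuals with position $x\in\R$ and motility $\theta\in\Theta=(\ut,\infty)$, where $\ut>0$, solves
\begin{equation}\label{eq:main}
\begin{cases}
n_t=Ln+(1-m(\theta)-\rho)\,n &\text{on }\R^+\times\R\times\Theta,\\
n_\theta(t,x,\ut)=0 &\text{on }\R^+\times\R,
\end{cases}
\end{equation}
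where
\[
L=\theta\,\partial_{xx}+\partial_{\theta\theta}
\qquad\text{and}\qquad
\rho(t,x)=\int_\Theta n(t,x,\theta)\,d\theta .
\]
The initial datum $n_0$ is not almost everywhere zero and satisfies, for some $C_0>0$,
\begin{equation}\label{eq:n0}
0\le n_0\le C_0\,\mathbf 1_{\{x\le C_0,\ \theta\le\ut+C_0\}} .
\end{equation}
As usual, a solution is nonnegative, classical for $t>0$, and bounded on bounded time intervals. We assume the following about the mortality.

\begin{hypothesis}\label{hyp:m}
The function $m\in C^1(\overline\Theta)$ is nondecreasing, vanishes at $\ut$, and tends to $+\infty$. For some $\theta_d>\ut$, the ratio $m(\theta)/\theta$ is nonincreasing on $[\theta_d,\infty)$.
\end{hypothesis}

\subsection{Heuristics and main result}

\subsubsection*{The acceleration regime}

The growth rate of a small, spatially uniform population is the principal Neumann eigenvalue of $\partial_{\theta\theta}+1-m$ on $\Theta$, namely
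\begin{equation}\label{eq:gamma}
\gamma_\infty=\sup\Big\{\int_\Theta\big((1-m)V^2-|V'|^2\big)\,d\theta\ :\ V\in C_c^\infty(\overline\Theta),\ \int_\Theta V^2\,d\theta=1\Big\}.
\end{equation}
Following \cite{BCHK}, define $\Phi$ and, for $t>0$, the trait $\eta(t)$ by
\[
\Phi(\theta)=\int_{\ut}^\theta\sqrt{m(s)}\,ds,\qquad \Phi(\eta(t))=t .
\]
Then $\eta(t)\to\infty$ as $t\to\infty$. Since $m$ is nondecreasing, for $\theta\ge2\ut$ and $K\ge1$ we have
\begin{equation}\label{eq:Phi}
\frac\theta2\sqrt{m(\theta/2)}\le\Phi(\theta)\le\theta\sqrt{m(\theta)},
\qquad
\Phi(K\theta)\ge K\int_{\ut}^\theta\sqrt{m(Ks)}\,ds\ge K\Phi(\theta).
\end{equation}

Heuristically, reaching the trait $h$ reduces the density by a factor $e^{-\Phi(h)}$. Travelling a distance $X$ with that trait costs a further $e^{-X\sqrt{m(h)/h}}$, and the two exponents are comparable when $X=h^{3/2}$. Growth can repay an exponent of order $t$. This suggests $h\sim\eta(t)$ and a front at $X\sim\eta(t)^{3/2}$.

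\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp:m} and $\gamma_\infty>0$, and let $n$ solve \eqref{eq:main}--\eqref{eq:n0}. There are constants $\underline n,\underline c,\overline c>0$ such that
\[
\liminf_{t\to\infty}\ \inf_{|x|\le\underline c\,\eta(t)^{3/2}}n(t,x,\ut)\ge\underline n
\qquad\text{and}\qquad
\lim_{t\to\infty}\ \sup_{x\ge\overline c\,\eta(t)^{3/2}}\ \sup_{\theta\in\Theta}\,n(t,x,\theta)=0 .
\]
\end{theorem}

For instance, $m(\theta)=C(\theta^p-\ut^p)$ with $0<p<1$ gives a front at distance of order $t^{3/(2+p)}$, provided $\gamma_\infty>0$. Theorem~\ref{thm:main} contains the main result of \cite{BCHK} (Theorem~6 there), which also assumes that $m\in C^2$, that $m''$ is bounded, and that $m(\theta)/\theta\to0$. That paper treats travelling waves and the exact speed for stronger trade-offs as well; we do not revisit those results.

The only earlier proof known to us is the original one. Its upper bound adapts the Li--Yau heat kernel estimates \cite{LY} to a manifold with boundary and then estimates an action functional. We instead stop at the trait $h=K\eta(t)$. Above it $n$ is already small, and below it an exponential in $x$ is a super-solution.

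For the lower bound we keep the plan of \cite{BCHK}: go up in trait, across in space and back down, then recover the loss by growth in a fixed box. There the three moves use sub-solutions on moving ellipses and time-dependent spectral estimates from \cite{BHR}. Here they all follow from one rescaled Harnack inequality. Chaining Harnack inequalities is a classical device \cite{AS}, and steps of a size dictated by the potential are familiar from Shen's work on Schr\"odinger operators \cite{Shen}. In the growth step we use the same eigenfunction as \cite{BCHK}, but as a test function. This removes the need for the equal-time Harnack inequality of \cite{ABR}.

\subsubsection*{Two classical estimates and a uniform upper bound}

The nonlocal term is controlled by the following bound.

\begin{proposition}\label{prop:bound}
Under Hypothesis~\ref{hyp:m}, there is $M>0$ such that the solution of \eqref{eq:main}--\eqref{eq:n0} satisfies
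\[
n(t,x,\theta)\le Me^{-\Phi(\theta)/2}\qquad\text{and}\qquad\rho(t,x)\le M
\qquad\text{on }\R^+\times\R\times\overline\Theta .
\]
\end{proposition}

Bounds of this kind are proved in \cite{BCHK} using $W^{1,2}_p$ regularity and interpolation at a maximum point. Our proof first bounds the local mass by testing against a power of a cutoff, as one does for equations with absorption \cite{BP}. Passing from local mass to a pointwise bound is an idea used for related models in \cite{BJS,Pen} and suggested for a variant of the cane toads equation in \cite{BMR}. The comparison for large traits is as in \cite{BJS,BCHK}, with a different barrier.

Apart from the maximum principle, the only parabolic estimates that we quote are the local boundedness of sub-solutions and the Harnack inequality; see \cite{Moser,AS} and \cite[Chapters VI and VII]{Lieberman}. Write $D_R=[-R,R]^2$.

\begin{lemma}[Classical]\label{lem:classical}
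Let $R,\Lambda>0$ and let $u\ge0$ solve $u_t=a(\theta)u_{xx}+u_{\theta\theta}+q(t,x,\theta)u$ on $(0,2]\times D_{R+1}$, where $\Lambda^{-1}\le a\le\Lambda$. There is $C>1$, depending only on $R$ and $\Lambda$, such that
\begin{itemize}
\item[(i)] if $q\le\Lambda$, then $\displaystyle\max_{D_R}u(2,\cdot)\le C\int_0^2\!\iint_{D_{R+1}}u\,dx\,d\theta\,dt$;
\item[(ii)] if $|q|\le\Lambda$, then $\displaystyle\max_{D_R}u(1,\cdot)\le C\min_{D_R}u(2,\cdot)$.
\end{itemize}
\end{lemma}

To use this lemma up to the boundary, we extend $n$ evenly across $\theta=\ut$. By the Neumann condition, the extension solves the equation of the lemma with
\begin{equation}\label{eq:reflect}
a(\theta)=\ut+|\theta-\ut|,\qquad q=1-m(a(\theta))-\rho .
\end{equation}
We also use that $n$ is a sub-solution of the linear equation
\begin{equation}\label{eq:linear}
u_t=Lu+(1-m)u .
\end{equation}
The comparison principle holds for bounded sub-solutions of \eqref{eq:linear} on unbounded domains, since $e^{Ct}(1+x^2+(\theta-\ut)^2)$ is a super-solution for large $C$. In particular $n\le C_0e^t$. By the strong maximum principle, $n>0$ for $t>0$.

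Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Proposition~\ref{prop:bound} is proved, independently, in Section~\ref{sec:bound}.

\section{Proof of Theorem~\ref{thm:main}: the acceleration regime}\label{sec:proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
Let $A=1+m(\theta_d)$ and $K=2A+2$. For all large $t$,
\[
n(t,x,\theta)\le(C_0+M)e^{-t}\qquad\text{whenever } x\ge(K\eta(t))^{3/2},\ \theta\in\overline\Theta .
\]
\end{proposition}

\begin{proof}
Fix a large $t$ and set $h=K\eta(t)\ge\theta_d$. By \eqref{eq:Phi}, $\Phi(h)\ge Kt$. For $\theta\ge h$ the claim therefore follows from Proposition~\ref{prop:bound}.

In the strip $\ut\le\theta\le h$, put $\lambda=\sqrt{m(h)/h}$. The monotonicity of $m(\theta)/\theta$ gives
\[
\lambda^2\theta\le\lambda^2\max\{\theta,\theta_d\}\le m(\max\{\theta,\theta_d\})\le m(\theta)+A-1 .
\]
Hence
\[
\overline n(s,x)=e^{As}\big(C_0e^{-\lambda(x-C_0)}+Me^{-\Phi(h)/2}\big)
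\]
is a super-solution of \eqref{eq:linear} in the strip, because $L\overline n\le\lambda^2\theta\,\overline n$. It satisfies the Neumann condition at $\ut$. It lies above $n$ at $s=0$ by \eqref{eq:n0}, and on $\theta=h$ by Proposition~\ref{prop:bound}. Thus $n\le\overline n$ in the strip. If $x\ge h^{3/2}$ and $t$ is large, then
\[
\lambda(x-C_0)\ge\tfrac12\lambda h^{3/2}=\tfrac12h\sqrt{m(h)}\ge\tfrac12\Phi(h).
\]
So $n(t,x,\theta)\le(C_0+M)e^{At-Kt/2}=(C_0+M)e^{-t}$.
\end{proof}

This proves the second half of Theorem~\ref{thm:main}, with $\overline c=K^{3/2}$.

\subsection{The lower bound}

We show that a small population arrives early at every point $|x|\le h^{3/2}$, and that it then grows exponentially until it is of order one.

\subsubsection*{Moving along a Harnack chain}

\begin{lemma}\label{lem:chain}
There is an absolute constant $C_1>0$ with the following property. For every large $h$, setting $\mu=\sqrt{m(2h)}$, there is $\tau\in(0,6h/\mu]$ such that
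\[
n(1+\tau,x,\ut)\ge e^{-C_1h\mu}\,n(1,0,\ut)\qquad\text{for all }|x|\le h^{3/2}.
\]
\end{lemma}

\begin{proof}
Take $h\ge\max\{1,\ut\}$ so large that $\mu\ge\max\{1,\sqrt M,4/\ut\}$. For $t\ge1$, $x\in\R$ and $\theta\in[\ut,h]$, consider
\[
u(s,y,z)=n\Big(t+\frac{s-1}{\mu^2},\ x+\frac{\sqrt\theta}{\mu}\,y,\ \theta+\frac z\mu\Big)
\qquad\text{on }(0,2]\times D_2 .
\]
With $a$ and $q$ as in \eqref{eq:reflect}, it solves
\[
u_s=\frac{a(\theta+z/\mu)}{\theta}\,u_{yy}+u_{zz}+\frac{q}{\mu^2}\,u .
\]
Since $2/\mu\le\theta/2$, we have $\theta/2\le a(\theta+z/\mu)\le3\theta/2\le2h$. It follows that $|q|\le m(2h)+M\le2\mu^2$. Lemma~\ref{lem:classical}(ii), with $R=1$ and $\Lambda=2$, gives an absolute constant $C>1$ such that
\begin{equation}\label{eq:step}
n(t+\mu^{-2},x',\theta')\ge C^{-1}n(t,x,\theta)
\qquad\text{if }\ |x'-x|\le\frac{\sqrt\theta}{\mu}\ \text{ and }\ |\theta'-\theta|\le\frac1\mu .
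\end{equation}

Now let $|x|\le h^{3/2}$ and $N=\lceil h\mu\rceil\le2h\mu$. Divide each of the three segments of the path
\[
(0,\ut)\longrightarrow(0,h)\longrightarrow(x,h)\longrightarrow(x,\ut)
\]
into $N$ equal steps. The vertical steps have length at most $1/\mu$. The horizontal steps are taken at $\theta=h$ and have length at most $\sqrt h/\mu$. So \eqref{eq:step} applies to every step, and
\[
n(1+3N\mu^{-2},x,\ut)\ge C^{-3N}n(1,0,\ut).
\]
This is the claim, with $\tau=3N\mu^{-2}$ and $C_1=6\log C$.
\end{proof}

\subsubsection*{Growing in a fixed box}

\begin{lemma}\label{lem:growth}
Let $\kappa=\gamma_\infty/4>0$. There is $\underline n>0$ such that, for all $x_0\in\R$, $s\ge1$ and $t\ge s+2$,
\[
n(t,x_0,\ut)\ge\underline n\,\min\big\{1,\ e^{\kappa(t-s)}n(s,x_0,\ut)\big\}.
\]
\end{lemma}

\begin{proof}
Let $(\gamma_R,V)$, with $V\ge0$, be the principal eigenpair of
\[
V''+\Big(1-m-\frac{\pi^2\theta}{4R^2}\Big)V=\gamma_RV,\qquad V'(\ut)=V(\ut+R)=0 .
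\]
Inserting any test function from \eqref{eq:gamma} in the Rayleigh quotient shows that $\liminf_{R\to\infty}\gamma_R\ge\gamma_\infty$. By this and Proposition~\ref{prop:bound}, we can fix $R$ such that
\[
\gamma_R\ge3\kappa\qquad\text{and}\qquad\int_{\ut+R}^\infty n\,d\theta\le\kappa\quad\text{for all }t,x .
\]
On $U=[x_0-R,x_0+R]\times[\ut,\ut+R]$, let $\varphi=\cos\big(\frac{\pi(x-x_0)}{2R}\big)V(\theta)$, normalized to have integral one. Then $L\varphi+(1-m)\varphi=\gamma_R\varphi$. Consider the average
\[
I(t)=\iint_U\varphi\,n\,dx\,d\theta .
\]
Differentiate and integrate by parts. The boundary terms vanish on $\theta=\ut$. They are nonnegative on the other three sides, where $\varphi=0$ and its outer normal derivative is nonpositive. Therefore
\begin{equation}\label{eq:I}
I'(t)\ge\Big(3\kappa-\max_{|x-x_0|\le R}\rho(t,x)\Big)I(t).
\end{equation}
As $\rho\le M$, Lemma~\ref{lem:classical}(ii) gives $H$, independent of $x_0$, such that
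\begin{equation}\label{eq:H}
\max_Un(t,\cdot)\le H\min_Un(t+1,\cdot)\qquad\text{for }t\ge1 .
\end{equation}
In particular $\rho(t,x)\le RH\,I(t+1)+\kappa$ for $|x-x_0|\le R$. With $\eps=\kappa/(RH)$, we deduce from \eqref{eq:I} that, for $t\ge1$,
\[
I'(t)\ge-MI(t)\ \text{ always},\qquad\quad I'(t)\ge\kappa I(t)\ \text{ if }I(t+1)\le\eps .
\]

Given $1\le t_1\le t_2$, let $\sigma$ be the last time in $[t_1,t_2]$ at which $I\ge\eps$, or $\sigma=t_1$ if there is none. Then $(\log I)'\ge\kappa$ on $(\sigma,t_2)$, except possibly during the last unit of time, where $(\log I)'\ge-M$. Hence
\[
I(t_2)\ge e^{-M-\kappa}e^{\kappa(t_2-\sigma)}I(\sigma)\ge e^{-M-\kappa}\min\big\{\eps,\ e^{\kappa(t_2-t_1)}I(t_1)\big\}.
\]
Take $t_1=s+1$ and $t_2=t-1$. By \eqref{eq:H}, $I(t_1)\ge n(s,x_0,\ut)/H$ and $n(t,x_0,\ut)\ge I(t_2)/H$, and the lemma follows.
\end{proof}

\subsubsection*{Conclusion of the proof}

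Let $\delta=\min\{1/4,\ \kappa/(8C_1)\}$. For large $t$, apply Lemma~\ref{lem:chain} with $h=\delta\eta(t)$. By \eqref{eq:Phi},
\[
h\mu\le\delta\,\eta(t)\sqrt{m(\eta(t)/2)}\le2\delta\,\Phi(\eta(t))=2\delta t .
\]
Thus $C_1h\mu\le\kappa t/4$. Also $\tau\le12\delta t/\mu^2=o(t)$, since $\mu\to\infty$. So $s=1+\tau\le t/2$ for large $t$, and Lemma~\ref{lem:growth} yields
\[
n(t,x,\ut)\ge\underline n\,\min\big\{1,\ e^{\kappa t/2}e^{-\kappa t/4}\,n(1,0,\ut)\big\}
\qquad\text{for all }|x|\le(\delta\eta(t))^{3/2}.
\]
Because $n(1,0,\ut)>0$, the right-hand side equals $\underline n$ for large $t$. This proves the first half of Theorem~\ref{thm:main}, with $\underline c=\delta^{3/2}$.\qed

\section{Proof of Proposition~\ref{prop:bound}: the a priori bound}\label{sec:bound}

Fix $\theta_1>\ut+C_0$ with $m(\theta_1)\ge2$, and set $R=\theta_1-\ut$. No constant below depends on the point $x_0\in\R$.

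\medskip
\noindent{\bf Step 1: the local mass.}
Choose a smooth cutoff $0\le\chi\le1$, compactly supported in $\{|x|\le R+2\}\times\overline\Theta$, with $\chi=1$ on $[-R-1,R+1]\times[\ut,\theta_1+1]$ and $\chi_\theta=0$ on $\theta=\ut$. For some constant $B$,
\[
L(\chi^4)+2\chi^4=\chi^2\big(4\chi L\chi+12\theta\chi_x^2+12\chi_\theta^2+2\chi^2\big)\le2B\chi^2 .
\]
Translate $\chi$ by $x_0$ and let $W(t)=\iint\chi^4n\,dx\,d\theta$. Integrating by parts, dropping $m\ge0$, and using $2B\chi^2-\rho\chi^4\le B^2/\rho$, we find
\[
W'+W\le\iint\big(2B\chi^2-\rho\chi^4\big)\,n\,dx\,d\theta
\le B^2\int_{|x-x_0|\le R+2}\int_\Theta\frac n\rho\,d\theta\,dx=2(R+2)B^2 .
\]
Hence $W(t)\le\max\{C_0\iint\chi^4,\ 2(R+2)B^2\}$ for all $t>0$.

\medskip
\noindent{\bf Step 2: bounded traits.}
In \eqref{eq:reflect} we have $q\le1$. For $t\ge2$, apply Lemma~\ref{lem:classical}(i) on the square centered at $(x_0,\ut)$. It gives
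\[
n(t,x_0,\theta)\le C\int_{t-2}^tW(s)\,ds\qquad\text{for }\theta\in[\ut,\theta_1].
\]
For $t\le2$ we have $n\le C_0e^2$. So $n$ is bounded by a constant $M_1$ on $\R^+\times\R\times[\ut,\theta_1]$.

\medskip
\noindent{\bf Step 3: large traits.}
Let $\psi(\theta)=M_1e^{(\Phi(\theta_1)-\Phi(\theta))/2}$. For $\theta\le\theta_1$ we have $n\le M_1\le\psi$. For $\theta\ge\theta_1$ we have $m\ge2$ and $\Phi''\ge0$, so
\[
L\psi+(1-m)\psi=\Big(1-\frac{3m}4-\frac{\Phi''}2\Big)\psi\le0 .
\]
Thus $\psi$ is a stationary super-solution of \eqref{eq:linear} on $\{\theta>\theta_1\}$, where $n_0=0$. By comparison, $n\le\psi$ there too. Finally, $\psi$ is integrable since $\Phi'\ge\sqrt2$ on $[\theta_1,\infty)$, so $\rho$ is bounded.\qed

\end{document}
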